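# Exact noise limit of fully tuneable entangling gates for continuous-variable one-way quantum computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least excess noise of an entangling gate whose strength is selected by measurement on a fixed passive network. The limit is exact at finite squeezing and covers any number of ancillas, non-Gaussian resources, arbitrary measurements and nonlinear processing of the outcomes. It follows from a necessary and sufficient condition that holds for every family of multi-mode Gaussian gates. We also present a gate with two squeezers and one variable homodyne angle that lies within a factor $1+e^{-4r}$ of the limit, where $r$ is the squeezing parameter. It leaves no residual squeezing, and for every finite tuning range it adds less noise than one teleportation.

## I. INTRODUCTION

In one-way quantum computation the entangling network is fixed, and the operation is chosen through the measurement bases [1,2]. With continuous variables (CV) the gates are deterministic, but finite squeezing makes them noisy.

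Yokoyama *et al.* [3] demonstrated a fully tuneable entangling gate $T_{\rm Z}$ on a three-mode cluster state. Miyata *et al.* [4] realised a related single-mode gate. Both carry a residual 3 dB squeezing, which can be undone by measurement-induced squeezers [5], and their noise grows quadratically with the gain. Generalised teleportation [6] instead adds $4e^{-2r}$ shot-noise units per mode, summed over both quadratures, at any gain. The quad-rail lattice and equivalent cluster states perform two-mode gates at this noise level [7–9], and multi-mode circuits have been run on large clusters [10,11].

Gate noise has been minimised within particular architectures, over measurement angles [12,13] and over network parameters [14–16]. To our knowledge, the least noise compatible with a given tuning range, over all architectures, has not been determined.

In this paper we determine it, and we give a simple gate that nearly attains it. The gate teleports only part of the input, an idea used for cloning in Ref. [17]. Its closest predecessor is a cascade of the gates of Refs. [4,5], whose input-output relation it contains as a special case. The lower bound uses noise-operator commutators in the manner of Ozawa [18], and a Gram-matrix argument of the kind behind the Holevo bound for displacement estimation [19,20].

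## II. PROTOCOL FOR TUNEABLE ENTANGLING GATES VIA PARTIAL TELEPORTATION

We write $\hat\xi=(\hat x_1,\hat p_1,\dots,\hat x_n,\hat p_n)^T$, with $[\hat\xi_j,\hat\xi_k]=2i\Omega_{jk}$ and $\Omega=\bigoplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The vacuum variance is then 1. We take $r>0$ and abbreviate
$$\epsilon=e^{-2r},\qquad v=\cosh 2r .$$
A noisy Gaussian gate acts as $\hat\xi'=S\hat\xi+\hat\nu$, where $S$ is symplectic and $\hat\nu$ has covariance matrix $Y$. The *total noise* $\operatorname{tr}Y$ is four times the mean number of added photons.

The entangling gates of interest are
$$\hat x_j\to\hat x_j,\qquad \hat p_j\to\hat p_j+t\sum_k\Gamma_{jk}\hat x_k,\qquad |t|\le t_{\max},\tag{1}$$
with a fixed real symmetric matrix $\Gamma$. The $T_{\rm Z}$ gate has $\Gamma=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, and the controlled-phase gate $C_{\rm Z}$ has $\Gamma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

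A fixed beam-splitter network diagonalises $\Gamma$ without changing $\operatorname{tr}Y$. The normal mode with eigenvalue $\lambda_j$ then undergoes a shear
$$S_\kappa=\begin{pmatrix}1&0\\ \kappa&1\end{pmatrix},\qquad \kappa=t\lambda_j,\qquad |\kappa|\le K_j\equiv t_{\max}|\lambda_j| .\tag{2}$$
Thus $T_{\rm Z}$ needs one shear of range $K=2t_{\max}$ on the sum mode, and leaves the difference mode untouched. The $C_{\rm Z}$ gate needs two shears of range $K=t_{\max}$.

For each shear we mix an $x$-squeezed vacuum (I) with a $p$-squeezed vacuum (II):
$$\hat\xi_{C1}=\hat\xi_{\rm I}\cos\phi+\hat\xi_{\rm II}\sin\phi,\qquad \hat\xi_{C2}=\hat\xi_{\rm I}\sin\phi-\hat\xi_{\rm II}\cos\phi .$$
Up to a local phase rotation this is a weighted two-mode cluster state. Its nullifiers
$$\hat\delta_1=\hat x_{C1}+\hat x_{C2}\tan\phi=\frac{\hat x_{\rm I}}{\cos\phi},\qquad \hat\delta_2=\hat p_{C1}-\hat p_{C2}\cot\phi=\frac{\hat p_{\rm II}}{\sin\phi}\tag{3}$$
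are independent, with variances $\epsilon/\cos^2\phi$ and $\epsilon/\sin^2\phi$.

The input meets node $C1$ on a beam splitter of amplitude transmissivity $a$, with $b=\sqrt{1-a^2}$. We keep $\hat u=a\hat\xi+b\hat\xi_{C1}$. The other beam, $\hat\xi_R=b\hat\xi-a\hat\xi_{C1}$, is mixed with $C2$:
$$\hat\xi_{D1}=\hat\xi_R\cos\phi+\hat\xi_{C2}\sin\phi,\qquad \hat\xi_{D2}=\hat\xi_R\sin\phi-\hat\xi_{C2}\cos\phi .$$
Two homodyne detectors measure
$$\hat s_1=\hat x_{D1},\qquad \hat s_2=\hat p_{D2}\cos\theta+\hat x_{D2}\sin\theta,\qquad \tan\theta=\kappa\,\frac{1+a}{1-a}\sin^2\phi .\tag{4}$$
The angle $\theta$ is the only optical setting that depends on the gain, and every real $\kappa$ is accessible. Finally we displace $\hat u$ by
$$\hat m_x=\frac{(1-a)\hat s_1}{b\cos\phi},\qquad \hat m_p=\frac{(1-a)\hat s_2}{b\sin\phi\cos\theta}+\kappa\,\frac{\cos^2\phi-a\sin^2\phi}{b\cos\phi}\,\hat s_1 .\tag{5}$$

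The definitions give
$$\begin{aligned}
\hat x_{D1}/\cos\phi&=b\hat x-(1+a)\hat x_{C1}+\hat\delta_1,\\
\hat p_{D2}/\sin\phi&=b\hat p-(1+a)\hat p_{C1}+\hat\delta_2,\\
(1+a)\hat x_{D2}\sin\phi+\frac{\cos^2\phi-a\sin^2\phi}{\cos\phi}\,\hat x_{D1}&=b\hat x-a\hat\delta_1 .
\end{aligned}$$
Substituting these into $\hat\xi'=\hat u+\hat m$ yields the input-output relation
$$\hat x'=\hat x+\frac{1-a}{b}\hat\delta_1,\qquad \hat p'=\hat p+\kappa\hat x+\frac{(1-a)\hat\delta_2-a\kappa\hat\delta_1}{b}.\tag{6}$$
This is the desired shear, with no residual squeezing. Its total noise is
$$\operatorname{tr}Y=\frac{\epsilon}{1-a^2}\left[\frac{(1-a)^2+a^2\kappa^2}{\cos^2\phi}+\frac{(1-a)^2}{\sin^2\phi}\right].\tag{7}$$

For the range $|\kappa|\le K$ we choose $a$ and $\phi$ from
$$aK^2=(1-a)^2(2+a),\qquad \tan^2\phi=\frac1{1+a}.\tag{8}$$
The first equation has a unique root in $(0,1)$. It implies $(1-a)^2+a^2K^2=(1-a^2)^2$, so the largest noise in the range is $\epsilon f(K)$, where
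$$f(K)=\frac{(1-a)(2+a)^2}{1+a}.\tag{9}$$
The numerator equals $4-3a^2-a^3$, so $f(K)<4$ for every finite $K$. The ratio $f/K=\sqrt{a(2+a)^3}/(1+a)$ increases with $a$, which gives $f(K)\le\frac{3\sqrt3}{2}K$. The noise therefore vanishes with the tuning range.

Equation (6) contains two earlier schemes. Teleportation is the case $a=0$, $\phi=\pi/4$. The gate of Ref. [4], preceded by a compensating 3 dB squeezer [5], is the case $a=1/2$, $\cos^2\phi=2/3$. Table I compares them with Eq. (9). For $C_{\rm Z}$ with $|t|\le1$, our total noise is $2f(1)\epsilon\approx3.86\epsilon$, which is 3.2 dB below the $8\epsilon$ of the quad-rail lattice.

**Table I.** Worst-case total noise of $T_{\rm Z}$ in units of $\epsilon$, with $K=2t_{\max}$. The last three schemes act on the sum mode only.

| Scheme | Noise | $t_{\max}=1/5$ | $1/2$ | $1$ | $2$ |
|---|---|---|---|---|---|
| Ref. [3], then squeezers [5] | $5+3K^2/2$ | 5.24 | 6.5 | 11 | 29 |
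| Squeezer [5], then Ref. [4] | $(3+K^2)/2$ | 1.58 | 2 | 3.5 | 9.5 |
| Teleportation [6] | $4$ | 4 | 4 | 4 | 4 |
| This work | $f(K)$ | 0.92 | 1.93 | 2.89 | 3.59 |

The advantage over Ref. [3] does not depend on using the trace. Once its residual squeezing is undone, which adds $\epsilon/2$ to each $\hat x$, that gate has independent noises on the sum and difference modes:
$$Y_{\rm sum}=\epsilon\operatorname{diag}(\tfrac12,\,3+\tfrac32\kappa^2),\qquad Y_{\rm diff}=\epsilon\operatorname{diag}(\tfrac12,\,1),\qquad\kappa=2t .$$
Our gate adds nothing to the difference mode. With $a=1/2$ and $\sin^2\phi=1/9$, Eq. (6) gives
$$Y_{\rm sum}-Y=\frac{\epsilon}{8}\begin{pmatrix}1&3\kappa\\3\kappa&9\kappa^2\end{pmatrix}\ge0 .\tag{10}$$
At every gain, the corrected five-squeezer gate thus equals our two-squeezer gate followed by random displacements. The uncorrected gate performs a different unitary and has no noise in $\hat x$, so this ordering does not apply to it.

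## III. NOISE LIMIT

We now compare with all *devices* of the following form.

1. The resource is any state of any finite number of modes, independent of the input and of the gate setting. Every normalised linear combination $\hat c$ of its annihilation operators obeys $\langle\hat c^\dagger\hat c\rangle-|\langle\hat c\rangle|^2\le\sinh^2r$.
2. A fixed passive network couples the $n$ inputs to the resource.
3. All modes except the $n$ outputs undergo an arbitrary joint measurement, which may depend on the setting.
4. The outputs are displaced by an arbitrary function of the outcome and the setting. No outcome is discarded.

The first condition admits every cluster state made by linear optics from vacua squeezed by at most $r$. It also admits independent non-Gaussian sources of the same photon number, and coherent beams of any power. Intermediate feedforward is included, because displacements can be moved through a passive network.

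We say that a device performs $S$ *with noise at most $Y$* if every coherent input, of mean $q$, gives
$$\operatorname{Re}\langle(\hat\xi'-Sq)(\hat\xi'-Sq)^T\rangle\le SS^T+Y .\tag{11}$$
The device need not be Gaussian or unbiased.

Our first result describes all attainable noise matrices. *A device performing each member of a family $\{S_\tau\}$ of symplectic matrices with noise at most $Y_\tau$ exists if and only if there are real $2n\times2n$ matrices $A$, $H=H^T$ and $D_\tau$ with*
$$A\Omega=\Omega A,\qquad \tfrac12(H+\Omega H\Omega^T)=v\Lambda,\qquad \Lambda\equiv I-AA^T,\tag{12}$$
*such that, for every $\tau$,*
$$\begin{pmatrix}Y_\tau&D_\tau+iM_\tau\Omega\\(D_\tau+iM_\tau\Omega)^\dagger&H+i\Lambda\Omega\end{pmatrix}\ge0,\qquad M_\tau\equiv I-S_\tau A^T .\tag{13}$$
*In that case $2n$ squeezed vacua, $2n$ vacuum modes and measurements of commuting quadratures suffice. They realise $S_\tau$ with additive Gaussian noise $Y_\tau$ on all input states.*

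Necessity is proved in Appendix A and sufficiency in Appendix B. Non-Gaussian resources and measurements therefore cannot reduce the noise defined by Eq. (11). The matrix $A$ is the direct transmission from input to output. Tuneability costs noise because a single $A$ and a single resource must serve all settings.

For a finite family the condition is a semidefinite program. We may replace $\Lambda$ by any symmetric $\Lambda'\le I-AA^T$ that commutes with $\Omega$, since adding $(\Lambda-\Lambda')(vI+i\Omega)\ge0$ to the lower block restores Eqs. (12) and (13).

Our second result solves the problem for the gates (1). *The minimum over all devices of the worst-case total noise is*
$$\min\ \max_{|t|\le t_{\max}}\operatorname{tr}Y_t=\sum_jF(K_j,r),\tag{14}$$
*where*
$$F(K,r)=\max_{\chi,\psi}\ \frac{K\sin\chi\,(2\cos\chi+2\cos\psi-K\sin\chi)}{\cosh2r+\sqrt{\cosh^22r-\cos^2(\chi-\psi)}}\tag{15}$$
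(see Appendix C). The limit is $F(2t_{\max},r)$ for $T_{\rm Z}$ and $2F(t_{\max},r)$ for $C_{\rm Z}$.

To compare with Sec. II, take $\psi=0$ and $\cos\chi=1/(1+a)$, with $a$ from Eq. (8). Then $K\sin\chi=(1-a)(2+a)/(1+a)$, and the numerator in Eq. (15) equals $f(K)$. The denominator is at most $2v$, and our gate is itself a device. Hence
$$\frac{\epsilon f(K)}{1+e^{-4r}}\le F(K,r)\le\epsilon f(K).\tag{16}$$
The one-angle gate is within 0.52 dB of the limit at the $-4.5$ dB squeezing of Ref. [3], and within 0.05 dB at $-10$ dB.

It is exactly optimal among the usual linear schemes, in which the noise contains only quadratures squeezed by a common $r$. Such a scheme has $Y=\epsilon Y_0$ and can be run unchanged at any $r$. Letting $r\to\infty$ in Eqs. (14) and (16) gives $\max_t\operatorname{tr}Y_0\ge\sum_jf(K_j)$.

The direct optical path is essential. If $A=0$, every output mode carries total noise at least $4\epsilon$, whatever the gate (Appendix C). The quad-rail lattice is thus optimal among devices that measure their input beams completely, and any improvement must leave that class.

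The function $f$ also governs graphs with independently tuneable bonds. Let $\hat p\to\hat p+\Gamma\hat x$, with the symmetric matrix $\Gamma$ ranging over $|\Gamma_{jk}|\le g_{jk}=g_{kj}$, and put $K_j^2=\sum_kg_{jk}^2$. Appendix D shows that
$$\frac{\epsilon}{1+e^{-4r}}\sum_jf(K_j)\le\inf\ \max_\Gamma\operatorname{tr}Y_\Gamma\le\epsilon\sum_jf(K_j).\tag{17}$$

The constructions attaining Eq. (14) and the upper bound in Eq. (17) use a setting-dependent interferometer before the detectors. For a choice between any two gates, homodyne angles alone suffice (Appendix B). For the continuous family (1), the optimum with angles alone is fixed here only to within the factor in Eq. (16). For independent bonds it remains open. Heralded gates and in-line squeezing lie outside our model, and our constructions assume lossless optics.

## IV. CONCLUSION

We have characterised the attainable noise of Gaussian gates selected by measurement on a fixed passive network. For the fully tuneable $T_{\rm Z}$ and $C_{\rm Z}$ gates this gives an exact limit at finite squeezing, which non-Gaussian resources of the same photon number cannot lower. A two-mode cluster state with an unbalanced input coupling comes within a factor $1+e^{-4r}$ of this limit. It uses only components of the kind already employed in Refs. [3,4].

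## APPENDIX A: MATHEMATICAL TREATMENT OF ARBITRARY MEASUREMENT AND FEEDFORWARD

Before the displacement, the outputs are $\hat u=A\hat\xi+\hat h+\text{const}$, where $\hat h$ is a zero-mean combination of resource quadratures. Passivity gives $A\Omega=\Omega A$ and
$$\langle\hat h\hat h^T\rangle=H_0+i\Lambda\Omega ,$$
with $H_0$ real. For a real vector $y$, the operators $y^T\hat h$ and $y^T\Omega\hat h$ are conjugate quadratures of one resource mode, multiplied by $(y^T\Lambda y)^{1/2}$. The photon-number condition therefore implies
$$\bar H_0\equiv\tfrac12(H_0+\Omega H_0\Omega^T)\le v\Lambda .\tag{A1}$$
Neither $A$ nor $H_0$ depends on the setting.

Fix a setting. We purify the resource and dilate the measurement to a projective one. Then $\hat\xi'=\hat u+\hat m$, where the self-adjoint operators $\hat m_j$ are functions of the outcome. Their spectral projections commute with each other and with those of every $\hat u_k$.

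Let $\Psi_q$ be the total state for a coherent input of mean $q$, and read $\langle\hat X\hat Z\rangle$ as $\langle\hat X\Psi_q|\hat Z\Psi_q\rangle$. By Eq. (11), $\hat\xi'_j\Psi_q$ has finite norm, and hence so does $\hat m_j\Psi_q$. The joint spectral theorem then gives
$$\operatorname{Im}\langle\hat\xi'\hat\xi'^T\rangle=\operatorname{Im}\langle\hat\xi'\hat u^T\rangle=\Omega .\tag{A2}$$

Define $\Delta\hat\xi=\hat\xi-q$, $\hat e=\hat\xi'-Sq$, $\hat\nu=\hat e-S\Delta\hat\xi$ and $J=\partial\langle\hat e\rangle/\partial q$. This derivative exists and is continuous, because $\Psi_q$ is smooth while $\hat\xi'_j\Psi_q$ is locally bounded and thus weakly continuous.

Coherent states obey $\Delta\hat p_k\Psi_q=i\Delta\hat x_k\Psi_q$. They also obey $\partial\Psi_q/\partial q_k=\frac12\Delta\hat\xi_k\Psi_q$, up to an imaginary multiple of $\Psi_q$. The second relation gives $\operatorname{Re}\langle\hat e\,\Delta\hat\xi^T\rangle=S+J$, and the first fixes the imaginary part. Thus
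$$\langle\hat\nu\,\Delta\hat\xi^T\rangle=J(I+i\Omega).$$
Together with Eq. (A2) and $S\Omega S^T=\Omega$, this yields
$$\begin{aligned}
\langle\hat\nu\hat\nu^T\rangle&=\operatorname{Re}\langle\hat e\hat e^T\rangle-SS^T-J(I+i\Omega)S^T-S(I+i\Omega)J^T,\\
\operatorname{Im}\langle\hat\nu\hat h^T\rangle&=M\Omega-J\Omega A^T .
\end{aligned}\tag{A3}$$

The Gram matrix of the vectors $\hat\nu_j\Psi_q$ and $\hat h_k\Psi_q$ is positive semidefinite and bounded uniformly in $q$. We average it over a cube of side $L$ in $q$. Equation (11) bounds $\langle\hat e\rangle$ uniformly, so the average of its derivative $J$ is $O(1/L)$.

Along a subsequence $L\to\infty$, the average converges to a positive semidefinite matrix. Its upper block is real and at most $Y$. Its off-diagonal block is $D+iM\Omega$ for some real $D$, and its lower block is $H_0+i\Lambda\Omega$. We raise the upper block to $Y$ and replace $H_0$ by $H=H_0+v\Lambda-\bar H_0$. Both steps preserve positivity, the second by Eq. (A1). This proves Eqs. (12) and (13).

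## APPENDIX B: GAUSSIAN REALISATION

Assume Eqs. (12) and (13). Then $0\le H\le2v\Lambda$, so $B=\Lambda^{1/2}$ exists and we can write $H=BVB$. Setting $V=vI$ on the kernel of $B$, we have
$$V+i\Omega\ge0,\qquad \tfrac12(V+\Omega V\Omega^T)=vI .$$
The symmetric matrix $V-vI$ anticommutes with $\Omega$. A passive transformation therefore brings $V$ to $\bigoplus_j\operatorname{diag}(v+d_j,v-d_j)$, and the uncertainty relation gives $|d_j|\le\sinh2r$.

Each block is the covariance matrix of one output of a beam splitter fed by an $x$-squeezed and a $p$-squeezed vacuum. Thus $2n$ squeezers supply $n$ modes $\hat\zeta$ with covariance matrix $V$. Since $AA^T+B^2=I$, a passive network produces $\hat u=A\hat\xi+\hat h$ with $\hat h=B\hat\zeta$.

Add $2n$ vacuum modes, so that the resource is a pure Gaussian state $\Phi$ of $4n$ modes. The map $\hat X\mapsto\hat X\Phi$ takes the real linear combinations of its quadratures onto a complex space of dimension $4n$. For the vacuum this is the one-photon space, and the general case follows by a Gaussian unitary.

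The vectors $\hat h_k\Phi$ have Gram matrix $H+i\Lambda\Omega$. We can therefore choose real combinations $\hat\nu_j$ of resource quadratures such that $\hat\nu_j\Phi$ and $\hat h_k\Phi$ have the full Gram matrix (13). Commutators of quadratures are numbers, so
$$\langle\hat\nu\hat\nu^T\rangle=Y,\qquad[\hat\nu,\hat\nu^T]=0,\qquad[\hat\nu,\hat u^T]=2iM\Omega .\tag{B1}$$
Put $\hat m=S\hat\xi+\hat\nu-\hat u$. Then
$$[\hat m,\hat u^T]=2i(SA^T+M-I)\Omega=0,\qquad[\hat m,\hat m^T]=2i(S\Omega S^T-\Omega)=0 .\tag{B2}$$
Hence the $\hat m_j$ are commuting quadratures of the modes other than the outputs. Measuring them and displacing $\hat u$ by the outcome gives $\hat\xi'=S\hat\xi+\hat\nu$, as required.

Suppose now that there are only two settings. Complete each commuting set to a maximal one on the $N$ measured modes. In suitable complex coordinates the two sets span $\mathbb R^N$ and $U\mathbb R^N$, with $U$ unitary. The symmetric unitary matrix $UU^T$ equals $Oe^{2i\Theta}O^T$, with $O$ real orthogonal and $\Theta$ real diagonal. The two spaces are then $O\mathbb R^N$ and $Oe^{i\Theta}\mathbb R^N$. After one fixed network they differ only in homodyne angles.

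## APPENDIX C: MINIMUM NOISE OF A TUNEABLE SHEAR

For one mode, $A=aI+a'\Omega$ and $\Lambda=b^2I$ with $b^2=1-a^2-a'^2$. Take vectors with Gram matrix (13) and multiply the last pair by $\Omega$. The condition is then equivalent to the existence of vectors $n_1,n_2,w_1,w_2$ with
$$\langle n_j|n_k\rangle=Y_{jk},\quad\operatorname{Im}\langle n_j|w_k\rangle=M_{jk},\quad\langle w_j|w_k\rangle=(W+ib^2\Omega)_{jk}.\tag{C1}$$
Here $W=\Omega H\Omega^T$ is common to all settings, and $\operatorname{tr}W=2vb^2$.

Let $G$ be a real $2\times2$ matrix and let $|\mu|<1$. Put $Q=I-i\mu\Omega>0$ and $y=n+iQ^{-1}Gw$. Using $Q^{-1}=(I+i\mu\Omega)/(1-\mu^2)$ and $G^T\Omega G=(\det G)\Omega$, we find
$$0\le\sum_{jk}Q_{jk}\langle y_j|y_k\rangle=\operatorname{tr}Y-\mathcal L,\tag{C2}$$
where
$$\mathcal L=2\operatorname{tr}(G^TM)-\frac{\operatorname{tr}(GWG^T)-2\mu b^2\det G}{1-\mu^2}.\tag{C3}$$
We also need the elementary minimum, valid for $|z|\le1$,
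$$c\equiv\min_{|\mu|<1}\frac{v-\mu z}{1-\mu^2}=\frac{v+\sqrt{v^2-z^2}}2,\qquad\text{attained at }\mu=\frac z{2c}.\tag{C4}$$

*Lower bound.* For the settings $\kappa=\pm K$, choose
$$G_\pm=\gamma\begin{pmatrix}\cos\chi&\pm\sin\psi\\ \mp\sin\chi&\cos\psi\end{pmatrix},$$
and write $P=\cos\chi+\cos\psi$, $R=K\sin\chi$ and $z=\cos(\chi-\psi)$. Then $\det G_\pm=\gamma^2z$ and $\operatorname{tr}(G_\pm^TS_{\pm K})=\gamma(P-R)$. The average of $G_\pm^TG_\pm$ over the two signs is $\gamma^2I$. The term of $\operatorname{tr}(G_\pm^TM_\pm)$ containing $a'$ is odd in the sign and cancels.

Since $b^2\le1-a^2$, Eq. (C2) gives
$$\frac{\operatorname{tr}Y_++\operatorname{tr}Y_-}2\ge\ell\equiv2\gamma[P-a(P-R)]-2(1-a^2)\gamma^2\,\frac{v-\mu z}{1-\mu^2}.\tag{C5}$$
With $\mu=z/(2c)$ and $\gamma=P/(2c)$, this becomes
$$\ell=\frac{R(2P-R)+(aP-P+R)^2}{2c}\ge\frac{R(2P-R)}{2c}.\tag{C6}$$
The last expression is the function maximised in Eq. (15). The average noise at the two endpoints is therefore at least $F(K,r)$.

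For the gate (1), feed vacuum into every normal mode except the $j$th and ignore the other outputs. This gives a one-mode device whose noise is at most the $j$th diagonal block of $Y$. Summing the endpoint bounds over $j$ proves the lower bound in Eq. (14).

If $A=0$, restricting Eq. (13) to any one mode gives Eq. (C1) with $M=I$ and $b=1$. The choice $G=\gamma I$ has $z=1$ and $c=e^{2r}/2$, so $\mathcal L=4\gamma-2c\gamma^2$. At $\gamma=1/c$ this equals $4\epsilon$, as stated in Sec. III.

*Attainment.* Let $K>0$, since a mode with $K=0$ can be left untouched. The maximum in Eq. (15) is positive. Replacing the sines and cosines of $\chi$ and $\psi$ by their absolute values cannot lower it, so we take a maximiser in $[0,\pi/2]^2$. There $P>0$ and $z\ge0$. Set
$$a=1-R/P,\qquad a'=0,\qquad\mu=z/(2c),\qquad\gamma=P/(2c).\tag{C7}$$
We have $|a|<1$, because $(1-a^2)P^2=R(2P-R)>0$.

For all nearby $\chi$ and $\psi$, the values (C7) make the partial derivatives of $\ell$ with respect to $a$, $\mu$ and $\gamma$ vanish. They also make $\ell$ equal to the function in Eq. (15). By the chain rule, $\partial_\chi\ell=\partial_\psi\ell=0$ at the maximiser.

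Now consider $\mathcal L$ for $\kappa=K$, with $W=b^2\operatorname{diag}(v+d,v-d)$. When the two columns of $G$ have equal length, $\mathcal L=\ell$ for every $d$. At $G=G_+$, the derivative of $\mathcal L$ with respect to the difference of the column lengths is affine in $d$ with nonzero slope. We choose $d$ to make it vanish. Then $\mathcal L$ is stationary in $\mu$ and in all four entries of $G$, which means
$$(1-\mu^2)M=GW-\mu b^2\,\Omega G\Omega^T,\tag{C8}$$
$$\mu\operatorname{tr}(GWG^T)=(1+\mu^2)b^2\det G .\tag{C9}$$

Taking the determinant of Eq. (C8) and using Eq. (C9), we obtain
$$\begin{aligned}(1-\mu^2)^2(1-a)^2&=(\det W+\mu^2b^4)\det G-\mu b^2\operatorname{tr}(GWG^T)\\&=(\det W-b^4)\det G .\end{aligned}$$
The left side is positive and $\det G=\gamma^2z\ge0$. Hence $\det W>b^4$. As $\operatorname{tr}W>0$, the matrix $W+ib^2\Omega$ is positive and is the Gram matrix of some vectors $w_1,w_2$.

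Define $n=-iQ^{-1}Gw$. Direct multiplication gives
$$\operatorname{Im}\langle n_j|w_k\rangle=\frac{(GW-\mu b^2\Omega G\Omega^T)_{jk}}{1-\mu^2}=M_{jk},$$
$$\operatorname{Im}\langle n_1|n_2\rangle=\frac{(1+\mu^2)b^2\det G-\mu\operatorname{tr}(GWG^T)}{(1-\mu^2)^2}=0 .$$
Thus Eq. (C1) holds with a real $Y$. Since $y=0$, we have $\operatorname{tr}Y=\mathcal L=F(K,r)$.

Conjugation by $\operatorname{diag}(1,-1)$ shows that $G_-$ satisfies Eqs. (C8) and (C9) for $\kappa=-K$, with the same $a$ and $W$. At fixed $A$ and $H$, the matrix in Eq. (13) is affine in $(S,Y,D)$. Convex combinations of the two endpoint solutions therefore cover every $|\kappa|\le K$ with the same total noise. Applying Appendix B to each normal mode completes the proof of Eq. (14).

## APPENDIX D: INDEPENDENTLY TUNEABLE BONDS

We may omit modes with $K_j=0$.

For the upper bound, couple each input to its own two-mode cluster, with $a_j$ and $\phi_j$ given by Eq. (8) for the range $K_j$. Then $A$ and $B$ are diagonal, with entries $a_j$ and $b_j$. Collect the nullifiers (3) in a vector $\hat\delta$. They commute with each other and satisfy $[\hat\delta,\hat u^T]=2i\Omega B$.

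It follows that $\hat\nu=(I-SA)B^{-1}\hat\delta$ has the commutators in Eq. (B1), and Eq. (B2) supplies the measurement. The total noise is the sum over $j$ of Eq. (7), with $\kappa^2$ replaced by $\sum_k\Gamma_{kj}^2\le K_j^2$. It is therefore at most $\epsilon\sum_jf(K_j)$.

For the lower bound, Eq. (C2) with $\mu=0$ holds for any number of modes:
$$\operatorname{tr}Y\ge2\operatorname{tr}(G^TM)-\operatorname{tr}(GWG^T).$$
Choose $\Gamma_{jk}=\pm g_{jk}$, with independent uniform signs for $j\le k$. Then $\mathbb E\,\Gamma=0$ and $\mathbb E\,\Gamma^2=K^2$, where $K=\operatorname{diag}(K_j)$. List all $\hat x_j$ before all $\hat p_j$, and take
$$G=\begin{pmatrix}\gamma\cos\chi&0\\-\Gamma K^{-1}\gamma\sin\chi&\gamma\end{pmatrix}$$
with diagonal matrices $\gamma$ and $\chi$. The averages are
$$\mathbb E\,G^TG=\gamma^2\oplus\gamma^2,\qquad\mathbb E\,G^TS=\gamma(\cos\chi-K\sin\chi)\oplus\gamma .$$

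Let $A_j$ be the diagonal entry of $A$ shared by $\hat x_j$ and $\hat p_j$. By Eq. (12), the two corresponding diagonal entries of $W$ sum to at most $2v(1-A_j^2)$. With $P_j=1+\cos\chi_j$, $R_j=K_j\sin\chi_j$ and $\gamma_j=P_j/(2v)$, completing the square as in Eq. (C6) gives
$$\mathbb E\operatorname{tr}Y\ge\sum_j\Big\{2\gamma_j[P_j-A_j(P_j-R_j)]-2v(1-A_j^2)\gamma_j^2\Big\}\ge\sum_j\frac{R_j(2P_j-R_j)}{2v}.$$
The choice $\cos\chi_j=1/(1+a_j)$ turns each numerator into $f(K_j)$, which proves Eq. (17).

## REFERENCES

[1] R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).

[2] N. C. Menicucci *et al.*, Phys. Rev. Lett. **97**, 110501 (2006).

[3] S. Yokoyama, R. Ukai, S. C. Armstrong, J. Yoshikawa, P. van Loock, and A. Furusawa, arXiv:1410.0472.

[4] K. Miyata, H. Ogawa, P. Marek, R. Filip, H. Yonezawa, J. Yoshikawa, and A. Furusawa, arXiv:1409.3754.

[5] R. Filip, P. Marek, and U. L. Andersen, Phys. Rev. A **71**, 042308 (2005).

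[6] R. Ukai, J. Yoshikawa, N. Iwata, P. van Loock, and A. Furusawa, arXiv:0910.0660.

[7] R. N. Alexander and N. C. Menicucci, Phys. Rev. A **93**, 062326 (2016).

[8] B. W. Walshe *et al.*, Phys. Rev. A **104**, 062427 (2021); B. W. Walshe *et al.*, arXiv:2305.11630.

[9] J. Yoshikawa *et al.*, arXiv:2506.11236.

[10] M. V. Larsen *et al.*, arXiv:2010.14422.

[11] S. Yokoyama *et al.*, arXiv:2606.10432.

[12] R. N. Alexander, S. C. Armstrong, R. Ukai, and N. C. Menicucci, arXiv:1311.3538.

[13] M. V. Larsen, J. S. Neergaard-Nielsen, and U. L. Andersen, arXiv:2005.13513.

[14] L. Mišta, Jr. and R. Filip, Phys. Rev. A **71**, 032342 (2005).

[15] G. Ferrini *et al.*, arXiv:1407.5318.

[16] M. Matulík, R. Filip, and P. Marek, arXiv:2510.27661.

[17] R. Filip, Phys. Rev. A **69**, 052301 (2004).

[18] M. Ozawa, Phys. Rev. Lett. **89**, 057902 (2002).

[19] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, Amsterdam, 1982).

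[20] M. Bradshaw, P. K. Lam, and S. M. Assad, Phys. Rev. A **97**, 012106 (2018).
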